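\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Zlbar}{\overline{\mathbb{Z}}_\ell}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sic}{\mathrm{sc}}
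\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title[Pisot's root problem for Frobenius traces]{Pisot's $d$th root problem for Frobenius traces and numbers of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a(v)$ be a polynomial in the coefficients of the Frobenius polynomials of smooth projective varieties over a number field, or of regular algebraic polarizable cuspidal automorphic representations. Suppose that $a(v)$ is a $d$th power in a fixed number field for a set of primes $v$ of positive upper density. We prove that on a whole Chebotarev class it is the $d$th power of a linear combination of traces of geometric Galois representations. In particular we determine, up to density zero, the primes modulo which the number of points of an arbitrary variety is a $d$th power. The proof goes through a form of Hilbert's irreducibility theorem for Frobenius elements which needs no hypothesis on monodromy groups.
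\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main results}

Pisot conjectured that a linear recurrence sequence whose terms are all $d$th powers in a number field is the $d$th power of a linear recurrence sequence. This was proved by Zannier \cite{Zan00}. For a variety $X$ and a fixed prime $p$, it applies to the sequence $e\mapsto\#X(\F_{p^e})$. The same question can be asked about the function $p\mapsto N_X(p)=\#X(\F_p)$ studied in \cite{Ser12}: if its values are $d$th powers, must there be a cohomological reason? Here traces of Galois representations take the place of linear recurrences, and Chebotarev classes take the place of arithmetic progressions.

Two examples show what form an answer must take. Let $a_p$ be the Frobenius trace of an elliptic curve $C/\Q$. Then
\[
\tr\big(\Frob_p\mid H^2(C\times C)\big)-2p=a_p^2
\]
is always a square, but its root does not come from the tensor category generated by $H^2(C\times C)$. So new representations have to be constructed. On the other hand, the cyclotomic character has a square root on an open subgroup, although $p$ is never a square. So the new representations should be required to be \emph{geometric}, that is, unramified almost everywhere and de Rham above $\ell$.

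Table \ref{tab:known} lists the closest earlier results that we know. Those on Frobenius elements concern particular equations and rely on knowing the monodromy group. We are not aware of an earlier treatment of the question for an arbitrary variety.

\begin{table}[htbp]
\centering\small
\begin{tabular}{c|c|c}
Setting & Question & Reference\\
\hline
linear recurrences & $d$th powers & \cite{Zan00}\\
\hline
linear recurrences & monic equations & \cite{FZ07}\\
\hline
elliptic curves, $p$ fixed & square orders & \cite{CL20}\\
\hline
dense subgroups of linear groups & rational points on covers & \cite{Cor07}\\
\hline
symplectic families over $\F_q$ & Frobenius splitting fields & \cite{Cha97,Kow06}\\
\hline
elliptic curves over $\Q$ & square class of $a_p^2-4p$ & \cite{CFM05}\\
\hline
generic abelian varieties over $\Q$ & Frobenius fields & \cite{Blo17}
\end{tabular}
\caption{Earlier results on roots and specialisations}
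\label{tab:known}
\end{table}

We work with \emph{admissible systems} of representations of $G_K$, for a number field $K$ (Definition \ref{def:admissible}). The cohomology of any finite collection of smooth projective varieties gives one, and so does any regular algebraic polarizable cuspidal automorphic representation. A \emph{trace function} with values in a number field $L$ is, roughly, a polynomial over $L$ in the coefficients of the Frobenius polynomials (Definition \ref{def:trace}). A \emph{geometric virtual character} is a $\Qlbar$-linear combination of traces of geometric representations. For an element $\sigma$ of a finite Galois group over $K$, we write $P_\sigma$ for the set of primes of $K$ whose Frobenius class contains $\sigma$, omitting a fixed finite set $S$ of bad primes.

\begin{theorem}\label{thm:main}
For every admissible system there is a finite Galois extension $K'/K$ with the following property. Let $\sigma\in\Gal(K'/K)$, let $a$ be a trace function with values in a number field $L$, and let $d\geq2$. Suppose that $a(v)$ is a $d$th power in $L$ for a subset of $P_\sigma$ of positive upper density.
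\begin{enumerate}
\item If $8\nmid d$, then $a(v)$ is a $d$th power in $L$ for every $v\in P_\sigma$.
\item There are a prime $\ell$, an embedding $L\hookrightarrow\Q_\ell$ and a finite Galois extension $K''/K$ containing $K'$ such that the following holds. For each $\gamma\in\Gal(K''/K)$ above $\sigma$, with fixed field $K_\gamma$, there is a geometric virtual character $\psi_\gamma$ of $G_{K_\gamma}$ satisfying
\[
a(v)=\psi_\gamma(\Frob_v)^d
\]
whenever $v\in P_\sigma$, $v\nmid\ell$ and $\Frob_v$ maps to $\gamma$.
\end{enumerate}
\end{theorem}

The field $K'$ does not depend on $a$, $d$ or $L$. We prove the same statements for the complete splitting of any separable monic polynomial whose coefficients are trace functions (Corollary \ref{cor:zero-one} and Theorem \ref{thm:roots}).

For numbers of points the answer can be made explicit. Let $X$ be a scheme of finite type over $\mc{O}_K$ and let $N_X(v)$ be its number of points over the residue field at $v$, which has $q_v$ elements. Then $N_X(v)$ is the signed sum of the reciprocal zeros and poles of a zeta function. Let $a_i(v)$ be the contribution of those of absolute value $q_v^{i/2}$, and put
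\[
W_v(z)=\sum_i a_i(v)z^i\in\Z[z],\qquad\text{so that}\qquad W_v(1)=N_X(v).
\]

\begin{corollary}\label{cor:points}
There is a finite Galois extension $K'/K$, depending only on $X$, such that for each $d\geq2$ and each $\sigma\in\Gal(K'/K)$ exactly one of the following holds.
\begin{enumerate}
\item For every $v\in P_\sigma$, the polynomial $W_v$ is a $d$th power in $\Z[z]$.
\item The primes $v\in P_\sigma$ for which $N_X(v)$ is a $d$th power have density zero.
\end{enumerate}
\end{corollary}

For a smooth projective geometrically connected curve, $W_v$ is quadratic with leading coefficient $q_v$. Its number of points is therefore a $d$th power only on a set of density zero. For an abelian variety, outside a set of density zero, the number of points is a $d$th power exactly when the Frobenius polynomial is one.

For a trace of a single weight, such as a Hecke eigenvalue, we obtain the following.

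\begin{corollary}\label{cor:irreducible}
Consider an admissible system of rank at least $2$ with coefficients in a number field $E$. Suppose that at one place of $E$ its algebraic monodromy group is connected and absolutely irreducible. Then for every number field $L\supset E$ and every $d\geq2$, the primes at which the trace of Frobenius is a $d$th power in $L$ have density zero.
\end{corollary}

\subsection{Outline of the proofs}

The basic tool is a sieve with auxiliary primes $\ell$, based on the Lang--Weil estimate as in \cite{Zan00,Cha97,Kow06}. It needs estimates that are uniform in $\ell$, on every component of the monodromy group. In Section \ref{sec:models} we combine a theorem of Larsen with class field theory. For a density one set of $\ell$, this parametrises a definite proportion of each coset of the Galois image by the $\Z_\ell$-points of a connected reductive group scheme $\mc{H}$. We then show that over $\Zlbar$ these parametrisations come from a finite list. We never need to know which member of the list occurs at which $\ell$.

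In Section \ref{sec:hilbert} we deduce a specialisation theorem. In a Galois cover of the space of Frobenius polynomials, any conjugacy class that meets the decomposition group at one prime $v_0\in P_\sigma$ meets it at almost every prime in $P_\sigma$. The prime $v_0$ supplies a smooth rational point on a twisted cover modulo $\ell$, and this point replaces any knowledge of the monodromy. Part (1) of Theorem \ref{thm:main} follows.

In Section \ref{sec:roots} we construct the roots. If an equation splits at every prime of $P_\sigma$, a point count shows that its roots are class functions on a finite cover of a component of the monodromy group. Because their values are rational, the Galois image lifts pointwise to the $\Q_\ell$-points of the smallest such cover. For suitable $\ell$, this forces the resulting representations to be de Rham. The corollaries are proved in Section \ref{sec:applications}.

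\subsection{Limitations}

We construct geometric Galois representations. That they come from motives is an instance of the Fontaine--Mazur conjecture, which we do not prove. The condition $8\nmid d$ in Theorem \ref{thm:main}(1) comes from the special case of the Grunwald--Wang theorem, and is not needed elsewhere. Our density zero statements come with no error term. For a general monic equation we treat complete splitting, and not the existence of a single root; Example \ref{ex:limit} explains why.

\subsection{Notation}

We write $G_k$ for the absolute Galois group of a field $k$, $\Frob_v$ for a geometric Frobenius element, and $\epsilon$ for the $\ell$-adic cyclotomic character. Number fields are subfields of $\Qbar$. Densities of sets of primes $v$ of $K$ are natural densities, and \emph{almost all} $v$ means all outside a set of density zero. A quantity is \emph{bounded} if it has a bound independent of $\ell$. For a connected reductive group $G$, we write $G^\der$ for its derived group and $G^\sic$ for the simply connected cover of $G^\der$.

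\section{Preliminaries on compatible systems}\label{sec:prelim}

\subsection{Admissible systems}

Let $E$ be a finite product of number fields and let $V$ be a finitely generated $E$-module, with $n=\dim_\Q V$. Let $M=\GL_E(V)$, viewed as a group over $\Q$. Let $R=\Q[M]^M$ be its ring of class functions and $B=\operatorname{Spec}R$, with quotient map $\cp:M\to B$. Over $\Qbar$ we have $M=\prod_\tau\GL(V_\tau)$, where $\tau$ runs over the homomorphisms $E\to\Qbar$, and $\cp$ records the characteristic polynomial on each $V_\tau$. We use the evident model of $B$ over $\Z_\ell$ for large $\ell$.

\begin{definition}\label{def:admissible}
An \emph{admissible system} is a family of continuous semisimple representations $\rho_\ell:G_K\to M(\Q_\ell)$, together with a finite set $S$ of primes of $K$, satisfying the following conditions.
\begin{enumerate}
\item For each $v\notin S$ there is $t_v\in B(\Q)$ such that, whenever $v\nmid\ell$, the representation $\rho_\ell$ is unramified at $v$ and $\cp(\rho_\ell(\Frob_v))=t_v$.
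\item For all large $\ell$, the representation $\rho_\ell$ is crystalline at the places above $\ell$, with bounded Hodge--Tate weights.
\item There is a finite extension of $K$ over which, for every $\ell$, the inertia groups away from $\ell$ act unipotently in $\rho_\ell$.
\end{enumerate}
\end{definition}

\begin{remark}
The semisimplifications of $r$ cohomology groups of smooth projective varieties over $K$ form an admissible system with $E=\Q^r$. This follows from the Weil conjectures, the crystalline comparison theorem and \cite[\S3.2]{Ser13}. The representations attached to a regular algebraic polarizable cuspidal automorphic representation over a totally real or CM field form one for a suitable $E$, by \cite[Theorem 2.1.1, Lemma 5.3.1]{BLGGT14}.
\end{remark}

\begin{definition}\label{def:trace}
A \emph{trace function} with values in $L$ is a function $v\mapsto a(v):=a(t_v)$ with $a\in R_L=R\otimes_\Q L$. For $F\in R_L[y]$, we write $F_v\in L[y]$ for its specialisation at $t_v$.
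\end{definition}

We fix an admissible system for the rest of the paper.

\subsection{Theorems of Serre and Larsen}

Serre proved that for a compatible system with coefficients in a number field, two things are independent of the place of that field: the kernel of the map from $G_K$ to the component group of the algebraic monodromy group, and the \emph{formal character}. The latter is the character lattice of a maximal torus together with the multiset of weights. See \cite{Ser81} or \cite[Theorem 2.4]{Hui23}.

\begin{theorem}[Serre]\label{thm:serre}
There is a finite Galois extension $K'/K$ such that the groups $\Gamma_\ell=\rho_\ell(G_{K'})$ have the following properties.
\begin{enumerate}
\item The Zariski closure $G_\ell$ of $\Gamma_\ell$ is connected and reductive.
\item The map $G_{K'}\to\prod_\ell\Gamma_\ell$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
Property (1) holds over some finite extension, and then over every larger one. Conditions (1) and (3) of Definition \ref{def:admissible} give the hypotheses of \cite[Th\'eor\`eme 1]{Ser13}, which provides (2) over a further finite extension. So the image of $G_K$ in $\prod_\ell M(\Q_\ell)$ has an open subgroup which is a product of groups with connected Zariski closures. The intersection of its conjugates is again an open subgroup of this form. Take $G_{K'}$ to be its preimage.
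\end{proof}

This is the field $K'$ of the introduction. We enlarge $S$ to contain the primes ramified in $K'$.

\begin{theorem}[{\cite[Theorem 3.17]{Lar95}}]\label{thm:larsen}
There is a set $\mc{L}$ of rational primes of Dirichlet density $1$ with the following property. Let $\ell\in\mc{L}$ and let $Z$ be the connected centre of $G_\ell$. Then the preimage in $G_\ell^\sic(\Q_\ell)$ of the image of $\Gamma_\ell$ in $(G_\ell/Z)(\Q_\ell)$ is a hyperspecial maximal compact subgroup.
\end{theorem}

\subsection{Counting points on twisted forms}

\begin{lemma}\label{lem:count}
Let $\mc{W}$ be a separated scheme of finite type over the ring of integers of a number field, with fibres of dimension at most $\delta$. There is a constant $C_0$ with the following property. Let $W$ be a variety over $\F_\ell$ which becomes isomorphic over $\overline{\F}_\ell$ to a geometric fibre of $\mc{W}$. Let $\nu$ be the number of its irreducible components which are geometrically irreducible of dimension $\delta$. Then
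\[
\big|\#W(\F_\ell)-\nu\ell^\delta\big|\leq C_0\,\ell^{\delta-1/2}.
\]
\end{lemma}

\begin{proof}
In the Grothendieck trace formula, $H^{2\delta}_c$ contributes $\nu\ell^\delta$. By \cite[Th\'eor\`eme 3.3.1]{Del80}, the other eigenvalues have absolute value at most $\ell^{\delta-1/2}$. Their number depends only on $W_{\overline{\F}_\ell}$, and is bounded on the fibres of $\mc{W}$ by constructibility.
\end{proof}

\section{Reduction to finitely many models}\label{sec:models}

In this section $\ell\in\mc{L}$ is large, and we write $G=G_\ell$ and $\Gamma=\Gamma_\ell$. The hyperspecial subgroup of Theorem \ref{thm:larsen} is $\mc{G}(\Z_\ell)$ for a semisimple model $\mc{G}$ of $G^\sic$, and it determines this model \cite[\S3.8]{Tit79}. We write $x\mapsto\bar x$ for the map $G^\sic\to G$. The centre of $G^\sic$ has order at most $2^n$.

\subsection{Parametrising the Galois image}

Theorem \ref{thm:larsen} says nothing about the centre. We treat it by Serre's theory of locally algebraic representations, as was done for abelian varieties by Serre and by Wintenberger \cite{Win02}.

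\begin{proposition}\label{prop:image}
There are positive integers $c$ and $C$ such that the following holds for all large $\ell\in\mc{L}$. The torus $Z$ extends to a torus $\mc{Z}$ over $\Z_\ell$. Put $\mc{H}=\mc{G}\times\mc{Z}$ and define an isogeny
\[
\pi:\mc{H}_{\Q_\ell}\to G,\qquad\pi(x,z)=\bar xz^c.
\]
Then $\pi(\mc{H}(\Z_\ell))$ is a subgroup of $\Gamma$ of index at most $C$.
\end{proposition}

\begin{proof}
Let $N$ be the image of $\mc{G}(\Z_\ell)$ in $G(\Q_\ell)$. Each element of $N$ agrees with an element of $\Gamma$ modulo $Z$, so commutators in $N$ lie in $\Gamma$. As $\mc{G}(\Z_\ell)$ is topologically perfect for $\ell\geq5$, we get $N\subset\Gamma$.

Let $\Gamma'\subset G(\Q_\ell)$ be any compact subgroup containing $N$. Its preimage in $G^\sic(\Q_\ell)$ is compact, so it equals $\mc{G}(\Z_\ell)$. Hence $(\Gamma'\cap G^\der)/N$ embeds in $H^1(\Q_\ell,\ker(G^\sic\to G))$. That group has bounded order, since the kernel has bounded order prime to $\ell$. Thus
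\begin{equation}\label{eq:der}
[\Gamma'\cap G^\der:N]\ \text{is bounded.}
\end{equation}

Now let $D=G/G^\der$ and $T_0=(\operatorname{Res}_{K'/\Q}\Gm)_{\Q_\ell}$. Under local class field theory, a crystalline character is given on the units by an algebraic character whose exponents are, up to sign, its Hodge--Tate weights \cite[Proposition B.4]{Con11}. So there is a homomorphism of $\Q_\ell$-tori $\varphi:T_0\to D$ which agrees on $(\mc{O}_{K'}\otimes\Z_\ell)^\times$ with the composite of the Artin map and $G_{K'}\to D(\Q_\ell)$.

A character of $D$ which is trivial on $\varphi(T_0)$ gives a character of $G_{K'}$ unramified above $\ell$ and almost everywhere. This has finite order by class field theory, so it is trivial because $G$ is connected. Therefore $\varphi$ is surjective. It follows that $D$ and $Z$ are unramified when $\ell$ is unramified in $K'$.

The determinants of the irreducible summands of $V\otimes\Qlbar$ under $G$ generate a subgroup $X_1\subset X^*(D)$ of finite index. Their Hodge--Tate weights are bounded, so $\varphi^*X_1$ is one of finitely many sublattices of $X^*(T_0)=\Z^{[K':\Q]}$. The index of $\varphi^*X^*(D)$ in its saturation divides that of $\varphi^*X_1$, and it is the number of components of $\ker\varphi$. This number is therefore bounded. By Lang's theorem and Hensel's lemma, $\varphi(T_0(\Z_\ell))$ has bounded index in the maximal compact subgroup $D(\Z_\ell)$. The same then holds for the image of $\Gamma$.

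Combining this with \eqref{eq:der} for $\Gamma'=\Gamma\cdot\mc{Z}(\Z_\ell)$ shows that $[\Gamma':\Gamma]$ is bounded. Let $c$ be a common multiple of its possible values. Then $\pi(\mc{H}(\Z_\ell))=N\cdot\mc{Z}(\Z_\ell)^c\subset\Gamma$. The map $Z\to D$, $z\mapsto z^c$, is an isogeny of bounded degree, so it has bounded cokernel on $\Z_\ell$-points. Together with \eqref{eq:der} for $\Gamma'=\Gamma$, this bounds the index.
\end{proof}

\subsection{The finite list}

By a \emph{model} we mean a triple $(H,\theta,r)$ of the following kind. The group $H$ is split reductive over $\Z$. The element $\theta$ generates a finite cyclic group acting on $H$ by pinned automorphisms, and we put $\wh H=H\rtimes\langle\theta\rangle$. Finally, $r:\wh H_{\Qbar}\to M_{\Qbar}$ is a homomorphism with finite kernel.

\begin{proposition}\label{prop:models}
There is a finite list of models with the following property. Let $\ell\in\mc{L}$ be large, fix any embedding $\Qbar\hookrightarrow\Qlbar$, and let $g\in\rho_\ell(G_K)$. Then there are a model in the list, an isomorphism $\iota:\mc{H}_{\Zlbar}\to H_{\Zlbar}$ and an element $h_0\in H(\Zlbar)$ such that, after conjugating $r$ in $M(\Qlbar)$,
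\[
\pi=r\circ\iota\qquad\text{and}\qquad g=r(\theta h_0).
\]
\end{proposition}

\begin{proof}
The element $g$ normalises $\Gamma$, and hence $\mc{G}(\Z_\ell)$. So conjugation by $g$ induces an automorphism of $\mc{H}$ compatible with $\pi$. Multiplying $g$ on the right by the image of a suitable element of $\mc{G}(\Zlbar)$, we obtain an element $g_1$ which fixes a pinning of $\mc{G}_{\Zlbar}$. It lies in a compact group, so its eigenvalues are units.

Let $b=[K':K]$. Then $g_1^b$ lies in $G$ and fixes a pinning, so it is central in $G$. With $e=(2^n)!$ we therefore have $z_1:=g_1^{be}\in\mc{Z}(\Zlbar)$. Let $Z_1$ be the image of the endomorphism $z\mapsto\prod_{i=0}^{b-1}g_1^izg_1^{-i}$ of $Z$. It is a torus centralised by $g_1$, and it contains $z_1^b=g_1^m$, where $m=b^2e$. Choose $z_0\in Z_1(\Qlbar)$ with $z_0^{cm}=g_1^m$. Then $z_0\in\mc{Z}(\Zlbar)$, and $g_2=g_1z_0^{-c}$ satisfies $g_2^m=1$.

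Thus $\pi$ and $g_2$ define a homomorphism $\mc{H}_{\Qlbar}\rtimes\Z/m\Z\to M_{\Qlbar}$, where the generator acts by a pinned automorphism. Moreover $g\in g_2\,\pi(\mc{H}(\Zlbar))$.

It remains to see that only finitely many isomorphism classes arise. The formal character of $G$ on $V\otimes\Qlbar$ is independent of $\ell$, and the weights generate the character lattice. Roots are differences of weights. The root reflections and the automorphism induced by $g_2$ permute the weights. This leaves finitely many possibilities for the based root datum of $G$ with its automorphism. Hence there are finitely many possibilities for $\wh H$ and for $V\otimes\Qlbar$ as a representation of $H$. Each irreducible constituent of each $V_\tau$ under $\wh H$ occurs in the induction of this representation to $\wh H$. So there are finitely many possibilities for $r$ up to conjugacy, and all can be defined over $\Qbar$.
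\end{proof}

\begin{corollary}\label{cor:models}
For large $\ell\in\mc{L}$ and $g\in\rho_\ell(G_K)$, the map $h\mapsto\cp(g\pi(h))$ extends to a morphism $\Phi_g:\mc{H}\to B$ over $\Z_\ell$. As a scheme over $B$, the base change of $\mc{H}$ to $\Zlbar$ comes from one of finitely many schemes, defined over the integers of a fixed number field with finitely many primes inverted.
\end{corollary}

\begin{proof}
Spread out the finitely many morphisms $h\mapsto\cp(r(\theta h))$, and use the isomorphism of schemes $h\mapsto h_0\iota(h)$. A morphism defined over both $\Q_\ell$ and $\Zlbar$ is defined over $\Z_\ell$.
\end{proof}

\section{Specialisation at Frobenius elements}\label{sec:hilbert}

Fix $\sigma\in\Gal(K'/K)$. For $v\in P_\sigma$ we always choose $\Frob_v$ with image $\sigma$. Let $\Gamma_{\ell,\sigma}$ be the image under $\rho_\ell$ of the elements of $G_K$ above $\sigma$; it is a coset of $\Gamma_\ell$. By the Chebotarev density theorem, the Frobenius elements of almost all $v\in P_\sigma$ form a dense subset of it. So $\cp(\Gamma_{\ell,\sigma})$ lies in the Zariski closure $Y_\sigma\subset B$ of $\{t_v:v\in P_\sigma\}$.

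Let $L$ be a number field, let $U\subset Y_{\sigma,L}$ be open, and let $U'\to U$ be a torsor under a finite group $\Delta$. If $t_v\in U$, the fibre above $t_v$ gives a homomorphism $G_L\to\Delta$, defined up to conjugacy. Let $\Delta_v$ be its image.

\begin{theorem}\label{thm:hilbert}
Let $v_0\in P_\sigma$ satisfy $t_{v_0}\in U$. Then for almost all $v\in P_\sigma$ we have $t_v\in U$, and $\Delta_v$ meets every conjugacy class of $\Delta$ that meets $\Delta_{v_0}$. In particular, if $\Delta_{v_0}=\Delta$, then $\Delta_v=\Delta$ for almost all $v\in P_\sigma$.
\end{theorem}

\begin{proof}
After inverting finitely many primes, spread out $U'\to U$ to a torsor $\mc{U}'\to\mc{U}$ over $\mc{O}_L$. We take $\mc{U}$ to be open in the closure of $Y_{\sigma,L}$ and to contain $t_{v_0}$ as an integral point.

Fix a conjugacy class $\mc{C}$ meeting $\Delta_{v_0}$. The degree one primes $\lambda$ of $L$ whose Frobenius on the fibre above $t_{v_0}$ lies in $\mc{C}$ have positive Dirichlet density. So infinitely many of them lie above primes $\ell\in\mc{L}$. Take such a $\lambda$ with $\ell$ large, use an embedding $\Qbar\hookrightarrow\Qlbar$ inducing it, and put $g=\rho_\ell(\Frob_{v_0})$.

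The set $\mc{H}(\Z_\ell)$ is Zariski dense in the flat scheme $\mc{H}$, so $\Phi_g$ factors through the closure of $Y_\sigma$. Let $W'\to W$ be the pullback of $\mc{U}'\to\mc{U}$ to $\mc{H}_{\F_\ell}$. Then $W$ is an open neighbourhood of the identity, and the Frobenius class of the identity is $\mc{C}$.

The points of $W(\F_\ell)$ with Frobenius class $\mc{C}$ are the images of the rational points of a twist of $W'$. This twist is smooth and has a rational point above the identity. Its component through that point is therefore geometrically irreducible. By Corollary \ref{cor:models}, Lemma \ref{lem:count} applies to the twist and to $\mc{H}_{\F_\ell}$ with a constant independent of $\ell$. So for large $\ell$, a proportion at least $1/(2|\Delta|)$ of $\mc{H}(\F_\ell)$ lies in $W$ and has Frobenius class $\mc{C}$.

Let $\Omega_\ell\subset\mc{U}(\F_\ell)$ be the set of points with Frobenius class $\mc{C}$. By Proposition \ref{prop:image}, the set
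\[
\{x\in\Gamma_{\ell,\sigma}:\cp(x)\bmod\ell\in\Omega_\ell\}
\]
has measure at least $\eta=1/(2C|\Delta|)$ in $\Gamma_{\ell,\sigma}$. If $v\nmid\ell$ and $t_v$ reduces into $\Omega_\ell$, then $t_v\in U$, and the Frobenius at $\lambda$ gives an element of $\Delta_v\cap\mc{C}$.

Now use $k$ such primes $\lambda$, with distinct residue characteristics. By Theorem \ref{thm:serre}(2), the $k$ conditions are independent on the coset of $G_{K'}$ above $\sigma$. By the Chebotarev density theorem, the primes of $P_\sigma$ that satisfy none of them have relative density at most $(1-\eta)^k$. Letting $k\to\infty$ proves the first assertion. The second follows from Jordan's lemma that no proper subgroup of a finite group meets every conjugacy class.
\end{proof}

We apply this to a monic $F\in R_L[y]$ of degree $e$. Take $U$ to be the locus where the discriminant is non-zero, and $U'$ to be the $S_e$-torsor of orderings of the roots. Then $\Delta_v$ is the Galois group of $F_v$ over $L$.

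\begin{corollary}\label{cor:zero-one}
Suppose that $F_v$ is separable for some $v\in P_\sigma$, and that $F_v$ splits into linear factors over $L$ for a subset of $P_\sigma$ of positive upper density. Then it does so for every $v\in P_\sigma$. Moreover, for every $\ell$ and every embedding $L\hookrightarrow\Q_\ell$, the polynomial $F(\cp(x),y)$ splits over $\Q_\ell$ for all $x\in\Gamma_{\ell,\sigma}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:hilbert}, almost all $t_v$ lie in $U$, and if one $\Delta_{v_0}$ were non-trivial then almost all $\Delta_v$ would be. So $F_v$ splits over $L$ for almost all $v\in P_\sigma$. The monic polynomials of degree $e$ that split over $\Q_\ell$ form a closed set, so the last assertion follows from the density of Frobenius elements. In particular, each $F_v$ splits at all but finitely many degree one primes of $L$. Hence it splits over $L$.
\end{proof}

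\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that $a(v_0)$ is not a $d$th power in $L$ for some $v_0\in P_\sigma$. When $8\nmid d$, an element of $L$ which is a $d$th power in all but finitely many completions is a $d$th power \cite[Chapter X]{AT68}. So some element of the Galois group of $y^d-a(v_0)$ fixes no root. By Theorem \ref{thm:hilbert}, the same is true of $y^d-a(v)$ for almost all $v\in P_\sigma$. This contradicts the hypothesis.
\end{proof}

\section{Construction of the roots}\label{sec:roots}

This section proves the following theorem.

\begin{theorem}\label{thm:roots}
Let $F$ and $\sigma$ satisfy the hypotheses of Corollary \ref{cor:zero-one}. There are a prime $\ell$, an embedding $L\hookrightarrow\Q_\ell$ and a finite Galois extension $K''/K$ containing $K'$ such that the following holds. For each $\gamma\in\Gal(K''/K)$ above $\sigma$, there are geometric virtual characters $\psi_1,\dots,\psi_e$ of $G_{K_\gamma}$ with
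\[
F\big(\cp(\rho_\ell(x)),y\big)=\prod_{i=1}^e\big(y-\psi_i(x)\big)
\]
for every $x\in G_K$ above $\gamma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(2), assuming Theorem \ref{thm:roots}]
If $a$ vanishes on $P_\sigma$, take $\psi_\gamma=0$. Otherwise apply Theorem \ref{thm:roots} to $y^d-a$ over $L(\mu_d)$.
\end{proof}

The kernel $A$ of $\pi$ has order at most $(2c)^n$. We enlarge $L$ so that it is Galois over $\Q$ and contains $K'$ and all roots of unity of order at most $(2c)^n$. From now on, $\ell$ is any sufficiently large prime of $\mc{L}$ that splits completely in $L$. There are infinitely many such primes, and for each of them $|A|$ divides $\ell-1$. We fix $v_0\in P_\sigma$ with $F_{v_0}$ separable, and put $g=\rho_\ell(\Frob_{v_0})$.

\subsection{Roots as regular functions}

\begin{proposition}\label{prop:split}
There are $y_1,\dots,y_e\in\Q_\ell[\mc{H}]$ such that $F(\Phi_g(h),y)=\prod_i(y-y_i(h))$.
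\end{proposition}

\begin{proof}
Write $F_g=F(\Phi_g(\cdot),y)\in\Z_\ell[\mc{H}][y]$. Let $W\subset\mc{H}_{\F_\ell}$ be the locus where its reduction is separable, and let $W'\to W$ be the torsor of orderings of the roots. For large $\ell$ the identity lies in $W$.

Every point of $\mc{H}(\F_\ell)$ lifts to $\mc{H}(\Z_\ell)$, where $F_g$ splits by Corollary \ref{cor:zero-one}. So $\#W'(\F_\ell)=e!\,\#W(\F_\ell)$. By Lemma \ref{lem:count} and Corollary \ref{cor:models}, for large $\ell$ the variety $W'$ has $e!$ components. The torsor is therefore trivial, and the reduction of $F_g$ splits over the function field of $\mc{H}_{\F_\ell}$.

For each model in the list, factor $F(\cp(r(\theta h)),y)$ over $\Qbar(H)$. By the Bertini--Noether theorem, the irreducible factors remain geometrically irreducible modulo all but finitely many primes. So for large $\ell$, the factors for the model attached to $g$ are all linear. Thus $F_g$ splits over $\Qlbar(\mc{H})$.

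Its roots $y_i$ are regular, since $F_g$ is monic and $\mc{H}$ is smooth. They are permuted by $G_{\Q_\ell}$, and their values at the identity are distinct elements of $\Q_\ell$. So each is defined over $\Q_\ell$.
\end{proof}

Translation by $A$ permutes the $y_i$. Let $A_0$ be the kernel of this action, which is defined over $\Q_\ell$. Put $G_1=\mc{H}_{\Q_\ell}/A_0$ and $A_1=A/A_0$. The $y_i$ are functions on $G_1$, and $G_1\to G$ is a central isogeny with kernel $A_1$.

\begin{lemma}\label{lem:pointwise}
All points of $A_1$ are rational over $\Q_\ell$, and $\Gamma_\ell$ lies in the image of $G_1(\Q_\ell)$.
\end{lemma}

\begin{proof}
Let $x\in\Gamma_\ell$ be such that $F(\cp(gx),y)$ is separable, and let $h\in G_1(\Qlbar)$ be any lift of $x$. By Corollary \ref{cor:zero-one}, the $y_i(h)$ are distinct elements of $\Q_\ell$. For $s\in G_{\Q_\ell}$, write $s(h)=h\alpha$ with $\alpha\in A_1$. Then $y_i(h\alpha)=s(y_i(h))=y_i(h)$. So $\alpha$ permutes the $y_i$ trivially, and $\alpha=1$. Thus $h$ is rational.

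Taking $x=1$ gives the first claim. The second follows because the elements $x$ considered are dense in the open subgroup $\Gamma_\ell$ of $G(\Q_\ell)$, and the image of $G_1(\Q_\ell)$ is closed.
\end{proof}

\subsection{Lifting crystalline representations}

Wintenberger \cite{Win95} showed that lifting through an isogeny is governed by the Hodge--Tate cocharacter. We use the following result from \cite[\S3.2]{Pat19}, which builds on his work and on \cite[Proposition 6.5]{Con11}. If $\wt G\to G$ is a surjection of linear algebraic groups over $\Qlbar$ whose kernel is a central torus, then every crystalline $G$-valued representation of $G_{\Q_\ell}$ has a crystalline lift to $\wt G$.

\begin{lemma}\label{lem:crys}
Let $G_1\to G$ be a central isogeny of connected reductive groups over $\Q_\ell$. Suppose that its kernel $A_1$ has order dividing $\ell-1$ and that all its points are rational. Let $\rho:G_{\Q_\ell}\to G(\Q_\ell)$ be crystalline, with values in the image of $G_1(\Q_\ell)$. Then every continuous lift to $G_1(\Qlbar)$ of the restriction of $\rho$ to an open subgroup is de Rham.
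\end{lemma}

\begin{proof}
We have $A_1\cong\prod_{i=1}^k\mu_{n_i}$ with $n_i\mid\ell-1$. Embed it in $T=\Gm^k$ and let $\wt G=(G_1\times T)/A_1$. There is a surjection $\wt G\to G$ with kernel $T$. There is also a surjection $\delta:\wt G\to\Gm^k$ with kernel $G_1$, which restricts to $(t_i)\mapsto(t_i^{n_i})$ on $T$. Choose a crystalline lift $\wt\rho:G_{\Q_\ell}\to\wt G(\Qlbar)$. On the inertia group $I$, every crystalline character of $G_{\Q_\ell}$ is an integer power of $\epsilon$. So $\delta\circ\wt\rho|_I=(\epsilon^{b_i})_i$ for some integers $b_i$.

Let $s\in G_{\Q_\ell}$ act on coefficients. Then $s\circ\wt\rho$ is another crystalline lift of $\rho$, so it is the twist of $\wt\rho$ by a crystalline character $(\xi_i)$ with values in $T$. Applying $\delta$ gives $\xi_i^{n_i}|_I=1$, and hence $\xi_i|_I=1$. Therefore $\wt\rho(I)\subset\wt G(\Q_\ell)$.

Since $\rho(I)$ lifts pointwise to $G_1(\Q_\ell)$, it follows that $\wt\rho(I)\subset G_1(\Q_\ell)T(\Q_\ell)$. Applying $\delta$ again, $u^{b_i}$ is an $n_i$th power in $\Q_\ell$ for every $u\in\epsilon(I)=\Z_\ell^\times$. As $n_i\mid\ell-1$, this forces $n_i\mid b_i$.

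After twisting $\wt\rho$ by $(\epsilon^{-b_i/n_i})_i$ and by an unramified character, we may assume that $\delta\circ\wt\rho=1$. So $\rho$ has a crystalline lift to $G_1$. Any lift on an open subgroup differs from this one by a character with values in the finite group $A_1$, and is therefore de Rham.
\end{proof}

\subsection{From class functions to Galois representations}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Use Proposition \ref{prop:models} to identify $\mc{H}_{\Qlbar}$ with the identity component of $\wh H_{\Qlbar}$, and put $\wh g=\theta h_0$. We regard $y_i$ as the function $\wh gh\mapsto y_i(h)$ on the component $\theta H$.

Conjugation by $H$ preserves $\cp\circ r$, so it permutes the $y_i$. As $H$ is connected, it fixes each of them. Every element of $\theta H$ commutes with itself and generates $\wh H/H$, so its conjugacy classes under $H$ and under $\wh H$ coincide. Thus $y_i$, extended by zero, is a class function on $\wh H$. It follows that $A_0$ is normal in $\wh H$, and that $y_i$ is a class function on the reductive group $\wh G=\wh H/A_0$. So $y_i$ is a linear combination of characters of algebraic representations of $\wh G$.

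The identity component of $\wh G$ is $G_1$, and $r$ induces a map $\wh G\to M$ with finite kernel. Let $\wh\Gamma\subset\wh G(\Qlbar)$ be the preimage of $\langle g\rangle\Gamma_\ell$. By Lemma \ref{lem:pointwise}, it contains a compact subgroup of $G_1(\Q_\ell)$ with finite index, so it is profinite. Choose an open normal subgroup $\Theta$ of $\wh\Gamma$ that lies in $G_1(\Q_\ell)$ and maps injectively to $M$. Then choose a finite Galois extension $K''/K$ containing $K'$ such that $\rho_\ell(G_{K''})$ lies in the image of $\Theta$.

This gives a lift $\rho':G_{K''}\to\Theta$ of $\rho_\ell$, which is unramified almost everywhere. Since $\ell$ splits completely in $K'$, Lemmas \ref{lem:pointwise} and \ref{lem:crys} apply at each place above $\ell$. So $\rho'$ is geometric.

Let $\gamma$ lie above $\sigma$. Choose $x\in G_K$ above $\gamma$, and $\wh x\in\wh gG_1$ above $\rho_\ell(x)$. Let $J_0\subset G_{K_\gamma}\times\wh\Gamma$ be the graph of $\rho'$. It is normalised by $(x,\wh x)$, because $\Theta$ is normal in $\wh\Gamma$. Let $J$ be the group generated by $J_0$ and $(x,\wh x)$. Then $J/J_0$ is finite cyclic, and $J\to G_{K_\gamma}$ is surjective. Its kernel $Q$ meets $J_0$ trivially. So $Q$ embeds in $J/J_0$, and it is central because $[Q,J]\subset Q\cap J_0$.

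Pull an algebraic representation $\tau$ of $\wh G$ back to $J$, and decompose it into eigenspaces for $Q$. Extend each character of $Q$ to $J/J_0$, and twist the corresponding eigenspace by the inverse of this extension. The result is a representation of $G_{K_\gamma}$. It is geometric, since its restriction to $G_{K''}$ is a summand of $\tau\circ\rho'$. The twisting characters are constant on the coset $(x,\wh x)J_0$. Hence the function
\[
xu\longmapsto\tr\tau\big(\wh x\rho'(u)\big),\qquad u\in G_{K''},
\]
is the restriction of a geometric virtual character of $G_{K_\gamma}$. By linearity, so is $xu\mapsto y_i(\wh x\rho'(u))$. These are the required $\psi_i$.
\end{proof}

\section{Numbers of points and Hecke eigenvalues}\label{sec:applications}

\subsection{Proofs of the corollaries}

The first proof separates weights by scaling with homotheties. This device was used for abelian varieties by T.~Hui \cite[Theorem 8.1]{Hui17}.

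\begin{proof}[Proof of Corollary \ref{cor:points}]
Stratify the reduced generic fibre of $X$ by smooth connected affine varieties. By resolution of singularities, the class of a stratum in the Grothendieck group is that of a smooth projective compactification plus an integer combination of smooth projective varieties of lower dimension. All of these are schemes over the field of constants of the stratum.

Take the admissible system formed by the cohomology groups of all these varieties. For $S$ large enough, each $a_i$ is the corresponding signed sum of traces in degree $i$, and $N_X=\sum_ia_i$ is a trace function. Since the groups $H^0$ are included, $G_{K'}$ fixes the geometric components of every stratum.

If $\sigma$ fixes no geometric component of a stratum, then that stratum contributes zero to every $a_i(v)$ with $v\in P_\sigma$. If this happens for all strata, then $W_v=0$ and (1) holds. Otherwise $W_v$ has leading term $b\,q_v^kz^{2k}$ for all $v\in P_\sigma$. Here $k$ is the largest dimension of a geometric component fixed by $\sigma$, and $b\geq1$ is the number of such components of dimension $k$. In particular $N_X(v)\neq0$ when $q_v$ is large.

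Clearly (1) and (2) exclude each other. Suppose that (2) fails. Then $y^d-N_X$ satisfies the hypotheses of Corollary \ref{cor:zero-one} over $\Q(\mu_d)$. By Proposition \ref{prop:split}, for infinitely many $\ell$ we have $N_X\circ\Phi_g=y_1^d$ with $y_1$ a regular function.

Let $w:\Gm\to M$ act by $z^i$ in degree $i$. By purity, every multiplicative relation among the eigenvalues of a Frobenius element also holds on $w(\Gm)$. So $w$ factors through the monodromy group, and being central and connected, through $Z$. Some power $w^j$ with $j\geq1$ therefore lifts to a cocharacter $\wt w$ of $\mc{H}_{\Qlbar}$.

Given $v\in P_\sigma$, choose $\ell$ as above with $v\nmid\ell$, and write $\rho_\ell(\Frob_v)=g\pi(h)$ with $h\in\mc{H}(\Qlbar)$. Then
\[
W_v(z^j)=y_1\big(h\wt w(z)\big)^d .
\]
So every non-zero root of $W_v$ has multiplicity divisible by $d$. That is,
\[
W_v(z)=b\,q_v^k\,z^{2k}\,u_v(z^{-1})^d\qquad\text{with } u_v\in\Q[z],\ u_v(0)=1 .
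\]
As (2) fails, there is a $v\in P_\sigma$ such that $q_v$ is a prime not dividing $b$ and $N_X(v)$ is a non-zero $d$th power. Setting $z=1$ shows that $b\,q_v^k$ is a $d$th power. So $d\mid k$ and $b$ is a $d$th power. Hence every $W_v$ with $v\in P_\sigma$ is a $d$th power in $\Q(z)$, and so in the integrally closed ring $\Z[z]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:irreducible}]
By Serre's results, the monodromy group $G_\lambda$ at every place $\lambda$ of $E$ is connected. Its formal character is that of an irreducible representation, of dimension at least $2$, of a connected reductive group. Let $\mu$ be the highest weight of that representation, and let $\alpha$ be a simple root with $m=\langle\mu,\alpha^\vee\rangle>0$. Take a cocharacter which is zero on $\alpha$ and positive on the other simple roots. The leading part of the formal character with respect to it is
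\begin{equation}\label{eq:edge}
e^\mu\big(1+e^{-\alpha}+\dots+e^{-m\alpha}\big).
\end{equation}
After pullback along any surjection of tori, \eqref{eq:edge} has a non-empty reduced zero divisor, so it is not a $d$th power. Leading parts are multiplicative. So no such pullback of the formal character is a $d$th power.

Suppose that the corollary fails on some $P_\sigma$. The trace does not vanish identically on $P_\sigma$, because the corresponding coset is Zariski dense in the connected group $G_\lambda$. So Proposition \ref{prop:split} applies. Let $\lambda$ be the place of $E$ given by the embedding $L\hookrightarrow\Q_\ell$ used there. The group $\mc{H}_{\Qlbar}$ surjects onto $G_\lambda$. After a translation, the proposition says that the pullback of the trace along this surjection is a $d$th power. Restricting to a maximal torus gives a contradiction.
\end{proof}

\subsection{An equation beyond the method}

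Theorem \ref{thm:hilbert} rules out a root of $F_v$ only through an element of the Galois group which fixes no root. For $y^d-a$ with $8\nmid d$, such an element exists whenever there is no root. In general it need not.

\begin{example}\label{ex:limit}
Take $E=\Q^2$, and consider the system formed by $\Q_\ell(-1)$ and the $H^1$ of a product of five elliptic curves, with traces $b_1,\dots,b_5$. The coefficients of
\[
F=\prod_{i<j}(y^2-b_ib_j)
\]
are symmetric in the $b_i$, so they are trace functions. For odd $\ell$ the group $\Q_\ell^\times/\Q_\ell^{\times2}$ has order four, so every $F_v$ has a root in $\Q_\ell$. The sieve therefore excludes nothing.

Here one can recover by keeping the five curves apart in the algebra $E$ and treating each quadratic factor separately. That step uses a labelling of the five summands which is consistent as $\ell$ varies. Our arguments do not provide such a labelling for the summands of a general admissible system.
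\end{example}

\end{document}
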